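# A logarithmic threshold for coexisting percolating clusters in networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Message passing (MP) can fail for bond percolation even on networks without short loops, because modules joined by few interlinks carry coexisting percolating clusters (CPCs). Known guarantees against this failure require a nearly linear number of interlinks across every balanced cut. We prove that a number of order $\ln N$ is enough. The result covers every $N$-node network of bounded degree that has no loops shorter than order $\ln\ln N$ and whose messages are bounded away from zero. The error of MP then decays exponentially with the number of interlinks. We also prove that modular message passing (MMP) describes the largest cluster for any number of such modules, joined in any pattern by well separated interlinks. The order $\ln N$ is optimal. Without the condition on the messages, even $N/(\ln N)^{O(1)}$ interlinks may not prevent CPCs.

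---

Bond percolation is a basic model for the robustness of networks and for the spread of disease on them [1]. Each link is occupied independently with probability $p$, and one asks for the fraction $S$ of nodes in the largest cluster and for its mean $\overline S$.

The standard prediction for a given network comes from the message passing (MP) equations [2]. They solve percolation on an infinite tree obtained by unfolding the network [3], and they can be corrected for short loops [4]. Loops are not the only source of error, however [5–7]. Faqeeh, Melnik, Colomer-de-Simón and Gleeson [5] showed that modules joined by a fixed, small number of interlinks percolate separately. MP adds up the resulting coexisting percolating clusters (CPCs), although they need not be connected. Those authors proposed modular message passing (MMP) to describe the effect and tested it numerically. The abrupt mergers of CPCs were studied further in Ref. [8].

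Rigorous results that rule out CPCs and identify $S$ on treelike networks concern the opposite extreme. On expanders, where a balanced cut contains order $N$ links, the giant cluster is unique [9] and has the size predicted by the local tree [10,11]. Diskin and Krivelevich [12] treat regular networks whose loops have length at least of order $\ln\ln N$, and they note that their proof tolerates cuts of $N/(\ln N)^{O(1)}$ links. Two recent works use much smaller cuts for other purposes. Ref. [13] bounds the probability of large finite clusters on infinite transitive graphs, and Ref. [14] bounds the percolation threshold of general weighted graphs from above. To our knowledge, the validity of MP was open between a bounded and a nearly linear number of interlinks.

In this paper we show that the dividing line lies at order $\ln N$ when the network is treelike and percolates everywhere. We then prove that MMP is valid without assuming that the modules are random graphs or expanders. Complete proofs are given in the Supplemental Material (S.M.).

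We write the MP equations as

$$
x_{i\to j}=1-\prod_{l\in\partial j\setminus i}(1-p\,x_{j\to l}),\qquad
s_i=1-\prod_{j\in\partial i}(1-p\,x_{i\to j}),\qquad
S_{\rm MP}=\frac1N\sum_i s_i, \tag{1}
$$

where $\partial i$ is the set of neighbors of $i$. We take the solution reached by iteration from $x=1$. Then $s_i$ is the probability that $i$ lies in an infinite cluster of the unfolded tree (the universal cover). Likewise $x_{i\to j}$ is the probability that $j$ does so without using its link to $i$.

Fix $\Delta\ge3$, $\delta>0$ and $p_0\in(0,1)$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on these, and $o(1)$ refers to $N\to\infty$. Put $g=\lceil C_0\ln\ln N\rceil$, with $C_0$ a sufficiently large constant. A connected network with $n\le N$ nodes is *admissible* if

* its degrees are at most $\Delta$,
* it has no loop of length $g$ or less, and
* all its messages satisfy $x_{i\to j}\ge\delta$ at $p=p_0$.

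The last condition holds, for a suitable $\delta$, whenever all degrees are at least $d\ge3$ and $p_0>1/(d-1)$ (Sec. S.6). For regular networks this is the entire percolating phase.

To measure mixing, let $|\partial A|$ be the number of links leaving a node set $A$. Put $k_0=\lceil\ln^2N\rceil$ and define

$$
I(s)=\min\{|\partial A|:\ k_0\le|A|\le\min(s,n/2)\},\qquad I_*=I(n),\qquad
R=\int_{k_0}^{n}\frac{ds}{s\,I(s)}. \tag{2}
$$

Thus $I(s)$ is the least number of interlinks of any candidate module with at most $s$ nodes. No partition into modules has to be chosen.

**Result 1.** *Consider an admissible network with $N$ nodes, and let $p_0<p<1$. If $R\le c(p-p_0)$, then with probability at least $1-e^{-c(p-p_0)I_*}-o(1)$ we have $S=S_{\rm MP}+o(1)$ and every other cluster has $o(N)$ nodes. Hence*

$$
|\overline S-S_{\rm MP}|\le e^{-c(p-p_0)I_*}+o(1). \tag{3}
$$

*In particular, since $R\le(\ln N)/I_*$, MP is asymptotically exact and there are no CPCs whenever*

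$$
I_*\ge\frac{C\ln N}{p-p_0}. \tag{4}
$$

Consider the sausage-like networks (SLNs) of Ref. [5]. These are chains of $M\ge2$ identical modules, with $I$ interlinks between consecutive ones. Take the modules to be $d$-regular expanders without short loops, place the interlinks far apart, and fix $p>1/(d-1)$. In Sec. S.6 we find $R\le C\ln(2M)/I+o(1)$, where constants may now also depend on $p$ and on the expansion. For $I\ge C\ln M$ this gives

$$
\tfrac13S_{\rm MP}(1-p)^I-o(1)\ \le\ S_{\rm MP}-\overline S\ \le\ e^{-cI}+o(1). \tag{5}
$$

The module size enters only through the $o(1)$ terms. This explains the numerical observation [5] that the error is set by the number of interlinks rather than by their share of all links.

The proof follows the large clusters as links are added one at a time. We mark all local bursts of growth at $p_0$ as *seeds*, and let $K+1$ be the number of clusters that contain a seed at $p>p_0$. Its mean decreases at a rate equal to the expected number of links on which two such clusters touch. The difficulty is that large clusters could be shielded from each other by small ones. A cut of $\ln N$ links is a vanishing fraction of the network, so typical local behavior cannot exclude this. Forcing a path through the shield, as in Ref. [12], costs a power of $\ln N$.

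We instead resample the links along a search guided by the MP messages, adapting the argument of O'Donnell, Saks, Schramm and Servedio [15]. This shows that shielding costs only a constant factor:

$$
-\frac{d\overline K}{dp}\ \ge\ c\,\overline K\;I\!\left(Cn/\overline K\right)\qquad\text{while }\overline K\ge N^{-3}. \tag{6}
$$

Integrating Eq. (6) produces $R$. Comparing contacts between clusters with cuts is also central to Ref. [13], by a different method. The logarithm has a classical counterpart: a graph stays connected under random deletion when *all* its cuts exceed a large multiple of $\ln N$ [16]. That hypothesis can never hold at bounded degree.

Next we turn to networks in which CPCs do appear. Let an $N$-node network be divided into $M$ modules, where $M$ may grow with $N$. Let $v_i$ be the value of $s_i$ computed inside the module of $i$, and put $S_m=N^{-1}\sum_{i\in m}v_i$. Following Ref. [5], form a meta-network whose node $m$ has weight $S_m$. Join each pair of meta-nodes $m,m'$ independently with probability

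$$
\eta^{\pm}_{mm'}=1-\prod_{ij}\bigl[1-p\min(1,\,v_iv_j\pm\varepsilon)\bigr], \tag{7}
$$

where the product runs over the interlinks between the two modules. Let $S^\pm$ be the weight of the heaviest cluster. For $\varepsilon=0$ and uniform modules, Eq. (7) is the MMP formula $1-(1-pv_mv_{m'})^I$.

**Result 2.** *Suppose that each module, with its interlinks deleted, is admissible and satisfies Eq. (4). Suppose also that each boundary node carries one interlink, and that the boundary nodes of a module are at mutual distance greater than $g$ inside it. Then for some $\varepsilon=o(1)$ the network and the two meta-networks can be coupled so that, with probability $1-o(1)$,*

$$
S^--o(1)\le S\le S^++o(1). \tag{8}
$$

*If the total number of interlinks is bounded, one may take $\varepsilon=0$, so MMP gives the full limiting distribution of $S$.*

Finally, the logarithm cannot be lowered and the condition on the messages cannot be dropped.

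**Result 3.** *Fix $d\ge3$, $p\in(0,1)$ and $C_0$, and let constants depend on these. There are arbitrarily large networks of bounded degree, with minimum degree $d$ and no loop of length $g$ or less, that behave as follows.*

*(a) If $p>1/(d-1)$, they are $d$-regular and have $I_*\ge c\ln N$. Yet $S\to0$ in probability, while $S_{\rm MP}$ is a positive constant.*

*(b) If $p<1/(d-1)$, they have $|\partial A|\ge c\min\{|A|,N/(\ln N)^C\}$ for all $|A|\le N/2$. Yet with probability $1-o(1)$ they contain two CPCs of at least $cN$ nodes each.*

In summary, order $\ln N$ interlinks are sufficient, and in general necessary, to exclude CPCs from a treelike network that percolates everywhere. Under Eq. (4), MP therefore predicts the robustness of the network to random link failure. It also predicts the size of a large outbreak in the SIR model with independent transmissions. Result 3(b) shows that abundant interlinks give no such guarantee when they lead through a region that does not percolate. Our statements are asymptotic and the constants are not optimized. Our hypothesis on loops is stronger than those of Refs. [10–12], and we do not treat hubs or dangling trees.

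---

# Supplemental Material

In Secs. S.1–S.4 the network is admissible, with node set $V$ and $n\le N$ nodes, and $N$ is large. Messages are evaluated at $p_0$, and $p_0\le p<1$. Each link has an independent label, uniform on $[0,1]$, and is occupied when its label is at most $p$.

## S.1. A walk guided by the messages

A directed link $a=(i\to j)$ has tail $i$, head $j$ and reverse $\bar a$. Its *children* are the links $(j\to l)$ with $l\ne i$. Since $x_a>0$, every link has a child. Iterating defines the descendants of $a$ at depth $t$. A descendant is *reached* from $a$ if all links on the path after $a$, itself included, have labels at most $p_0$.

Declare each child $b$ of $a$ *good* independently with probability $p_0x_b$. By Eq. (1), some child is good with probability $x_a$. Given this, choose a good child uniformly. This defines a Markov chain on directed links, with

$$
P(a,b)=\frac{p_0x_b}{x_a}\,\mathbb E\frac1{1+H},
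$$

where $H$ is the number of good children other than $b$. The links counted by $H$ are the same for the step $(a,b)$ and for the step $(\bar b,\bar a)$. Setting $w_a=x_ax_{\bar a}\in[\delta^2,1]$, we obtain

$$
w_aP(a,b)=w_bP(\bar b,\bar a).
$$

Thus $w$ is stationary. The two displayed formulas imply:

* **(P1)** Any given path of $t$ steps has probability at most $p_0^t/\delta$.
* **(P2)** The probabilities of a path and of its reversal differ by a factor of at most $\delta^{-2}$.
* **(P3)** Every column sum of $P^t$ lies in $[\delta^2,\delta^{-2}]$.

Fix an integer $L$ with $p_0^L<\delta$. Put $\rho=1-(p_0\delta)^2/2$, $\theta=\delta/2$ and $\kappa_t=\frac12\rho^{-\lfloor t/L\rfloor}$.

**Lemma 1.** *For $1\le t\le g/4$ and any $a$, with probability at least $\theta$ at least $\kappa_t$ links of depth $t$ are reached from $a$.*

*Proof.* Give each link $y$ of depth $t$ an independent coin that accepts with probability $x_y$. Let $Z$ count the links of depth $t$ that are reached and accepted. Call a descendant good if its label is at most $p_0$ and it is accepted (at depth $t$) or has a good child (at smaller depth). By Eq. (1), $b$ is good with probability $p_0x_b$, independently of its siblings. Hence $\mathbb P(Z\ge1)=x_a\ge\delta$.

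Given $Z\ge1$, send two independent walkers down from $a$, each choosing uniformly among good children. They end on the same link with probability at least $\mathbb E[1/Z\mid Z\ge1]$.

When both stand on the same link, the tree below it is conditioned only on having a good child. If that link has at least two children, two are good with probability at least $(p_0\delta)^2$. The walkers then stay together for the next step with probability at most $\rho$. Among any $L$ consecutive links of a path, one has at least two children, since otherwise the first would have $x\le p_0^L<\delta$. Therefore $\mathbb E[1/Z\mid Z\ge1]\le1/(2\kappa_t)$, and Markov's inequality completes the proof. ∎

Put $k=\lceil\ln^3N\rceil$, and let $r$ be the least integer with $\kappa_r\ge k$ and $p_0^r/\delta\le1/k$. Then $r=\Theta(\ln\ln N)$, and Lemma 1 implies $k\le\Delta^r$. We choose $C_0$ so that $g/r$ exceeds the constants needed below. A link has at least $\delta p_0^{-t}$ descendants at depth $t$, so in particular we may assume

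$$
\text{every ball of radius }\lfloor g/2\rfloor\text{ has at least }\Delta^{10r}\text{ nodes.} \tag{S1}
$$

A directed link is a *seed* if at least $k$ links of depth $r$ are reached from it. This has probability at least $\theta$ and does not depend on $p$. A cluster at occupation probability $p$ is *seeded* if it contains the head of a seed. Sums over $Q$ always run over seeded clusters. For a node set $W$ define

$$
\sigma_a(W)=\sum_yP^r(a,y)\,\mathbf 1\{y\text{ is a seed with head in }W\},\qquad \mu(W)=\sum_a\sigma_a(W).
$$

Put $\xi=\theta/4$. Let $\mathcal G$ be the event that both of the following hold:

1. $\sigma_a(V)\ge2\xi$ for every $a$.
2. For every seed $y$, at least $\theta k/2$ of the links reached from $y$ at depth $r$ are seeds.

The descendants of a link at depth $r$ are seeds independently of each other and of the labels above them. By (P1), $P^r(a,y)\le1/k$. Hoeffding's inequality therefore bounds the probability of each individual failure by $e^{-\theta^2k/2}$, and so $\mathbb P(\mathcal G^c)\le N^{-10}$. Using (P3), on $\mathcal G$ we have

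$$
\mu(Q)\ge\mu_0:=\delta^2\theta k/2\quad\text{for every seeded }Q,\qquad\sum_Q\mu(Q)\le\Delta n. \tag{S2}
$$

## S.2. The resampling inequality

A link $f$ is a *contact* if, after its label is set to 1, its endpoints lie in two different seeded clusters. Let $B(Q)$ be the set of contacts with an endpoint in $Q$, and let $\beta$ be the expected number of contacts. Then $\mathbb E\sum_Q|B(Q)|\le2\beta$.

Let $K$ be the number of seeded clusters minus one, with $K=0$ if there are none. As $p$ increases beyond $p_0$, $K$ drops by one exactly when $p$ passes the label of a contact. Being a contact does not depend on the link's own label, so

$$
-\,d\overline K/dp=\beta. \tag{S3}
$$

A *pair* $\alpha=(a,b)$ is an ordered pair of distinct directed links that either have the same tail or are reverses of each other. Put

$$
\phi_\alpha(Q)=\sigma_a(Q)\,\sigma_b(V\setminus Q).
$$

The *zone* of $\alpha$ consists of the links underlying $a$, $b$ and their descendants down to depth $r$. A seed is *external* if the links that decide its status all lie outside the zone. Because there are no short loops, the trees below $a$ and $b$ are disjoint, and any seed at depth $r$ in either tree is external.

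The *search* from $a$ is the following depth-first procedure. Query the labels of the children in uniformly random order, and descend into each child whose label is at most $p_0$. On reaching a link $y$ of depth $r$, accept it and stop with probability $x_y$. Otherwise backtrack.

By Eq. (1), once a link $y$ is reached, the search succeeds at or below $y$ with probability $x_y$. The first successful child is uniform among those that would succeed. Hence the accepted path passes through a given link $y$ of depth $j$ with probability $x_aP^j(a,y)$. For $j\ge1$ this probability also equals $\mathbb P(y\text{ is queried})\,p_0x_y$.

To *explore* $\alpha$, query the links underlying $a$ and $b$ (once, if they coincide), and then run both searches. The exploration *succeeds with $(y,z)$* if these first labels are at most $p_0$ and the searches accept $y$ and $z$. The heads of $y$ and $z$ are then joined by queried, occupied links. Let $q_\alpha(f)$ be the probability that $f$ is queried. We have shown

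$$
\mathbb P(\text{success with }(y,z))\ge p_0^2\delta^2P^r(a,y)P^r(b,z), \tag{S4}
$$

$$
q_\alpha(f)\le\frac1{p_0\delta}\sum_{j=0}^r\sum_{\vec f}\bigl[P^j(a,\vec f)+P^j(b,\vec f)\bigr], \tag{S5}
$$

where $\vec f$ runs over the two orientations of $f$.

**Lemma 2.** *Fix $\alpha$. Let $F(Q)\ge0$ be determined by the labels outside the zone and by the set of external seeds with head in $Q$. Then*

$$
p_0^2\delta^2\;\mathbb E\sum_QF(Q)\,\phi_\alpha(Q)\ \le\ \mathbb E\sum_QF(Q)\sum_{f\in B(Q)}q_\alpha(f).
$$

*Proof.* Let $U$ be the labels and let $U'$ be an independent copy. Explore $\alpha$ in $U'$, querying the distinct links $e_1,\dots,e_\tau$. Let $\mathcal E$ be the event that the exploration succeeds with some $(y,z)$, that $y$ and $z$ are seeds in $U$, and that their heads lie in different clusters of $U$. Write $Q_y$ for the cluster of the head of $y$. By Eq. (S4) and independence, the left side of the lemma is at most $\mathbb E[\mathbf 1_{\mathcal E}F(Q_y)]$, evaluated in $U$.

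Following Ref. [15], let $U^{(t)}$ agree with $U'$ on $e_{t+1},\dots,e_\tau$ and with $U$ elsewhere. These configurations agree outside the zone, so they have the same external seeds. Let $W_t$ be the set of external seeds whose heads lie in $Q_y$ in $U^{(t)}$.

On $\mathcal E$ we have $z\in W_0$ and $z\notin W_\tau$. Take the largest $t$ with $W_{t-1}\ne W_\tau$. Then $W_t=W_\tau$, so $F(Q_y)$ has the same value in $U^{(t)}$ as in $U$.

The configurations $U^{(t-1)}$ and $U^{(t)}$ differ only at $e_t$. So, with $e_t$ deleted, one of its endpoints is joined to the head of $y$, and the other lies in a different cluster containing the head of an external seed. Thus $e_t\in B(Q_y)$ in $U^{(t)}$. Writing $\Psi(f,U)=\sum_QF(Q)\mathbf 1\{f\in B(Q)\}$, we get

$$
\mathbf 1_{\mathcal E}F(Q_y)\le\sum_{t=1}^{\tau}\Psi(e_t,U^{(t)}).
$$

Now condition on the random orders and coins of the searches, and on the first $t$ queries and their answers. Each later query reads a fresh uniform label, and all other labels of $U^{(t)}$ come from the independent configuration $U$. Hence $U^{(t)}$ has the same conditional law as $U$. The expectation of the right side is therefore $\sum_fq_\alpha(f)\,\mathbb E\Psi(f,U)$. ∎

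## S.3. Small sets of links

Summing Eq. (S5) over all pairs costs a factor $r$. The next lemma removes this factor for sets of polylogarithmic size.

**Lemma 3.** *If $X$ and $Y$ are sets of directed links and $|X|\le\Delta^{6r}$, then*

$$
\sum_{j=0}^r\ \sum_{a\in X,\,y\in Y}P^j(a,y)\le C\sqrt{|X||Y|}.
$$

*Proof.* First lift $P$ to the universal cover. Fix an end of this infinite tree, and call a directed link *upward* if it points toward that end. A non-backtracking path consists of upward links followed by downward links. Write $P^j=\sum_{i=0}^{j+1}P_{j,i}$, where $P_{j,i}$ collects the paths in which exactly $i$ of the $j+1$ links are upward.

The upward part of a path is determined by its first link, so (P1) bounds the row sums of $P_{j,i}$ by $p_0^{i-1}/\delta$. The reversed path begins with $j+1-i$ upward links, so (P1) and (P2) bound the column sums by $p_0^{j-i}/\delta^3$. The $\ell^2$ operator norm is at most the geometric mean of these two bounds (Schur's test). Hence

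$$
\|P^j\|_{\rm tree}\le(j+2)\,\delta^{-2}p_0^{(j-1)/2}.
$$

Return to the finite network. For $1\le j\le r$, let $D$ be $P^j$ restricted to the rows in $X$, and put $\ell=\lfloor g/(8j)\rfloor\ge g/(16j)$. All entries are nonnegative, so

$$
\|D\|^{2\ell}\le\operatorname{tr}(DD^{\mathsf T})^\ell\le\sum_{a\in X}\bigl(P^j(P^j)^{\mathsf T}\bigr)^\ell(a,a)\le|X|\,\|P^j\|_{\rm tree}^{2\ell}.
$$

For the last step, each diagonal entry sums over chains of paths with $2\ell j\le g/4$ steps in total. These lie in a loop-free ball, so the entry equals the corresponding entry on the tree.

If $g/r$ is large enough, then $|X|^{1/(2\ell)}\le\Delta^{48rj/g}\le p_0^{-j/4}$. Thus $\|D\|\le(j+2)\delta^{-2}p_0^{j/4-1/2}$, which is summable in $j$. The term $j=0$ has norm at most 1. ∎

## S.4. Counting the seeded clusters

We first bound two geometric quantities by the number of contacts. Put $\Phi(Q)=\sum_\alpha\phi_\alpha(Q)$. A directed link belongs to at most $2\Delta$ pairs, so Eq. (S5) and (P3) give $\sum_\alpha q_\alpha(f)\le Cr$. Lemma 2 with $F=1$, summed over $\alpha$, yields

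$$
\mathbb E\sum_Q\Phi(Q)\le Cr\beta. \tag{S6}
$$

Say that $\alpha=(a,b)$ is *split* by $Q$ if $\sigma_a(Q)\ge\xi$ and $\sigma_b(V\setminus Q)\ge\xi$. Let $X(Q)$ be the set of split pairs. Call two pairs *remote* if the tails of their first links are at distance greater than $4r$. Let $X'(Q)$ consist of those $\alpha\in X(Q)$ for which at most $k$ members of $X(Q)$ are remote from $\alpha$. This set has three properties.

* If $|X(Q)|\le k$, then $X'(Q)=X(Q)$.
* Always $|X'(Q)|\le k+\Delta^{5r}$, since at most $\Delta^{5r}$ pairs fail to be remote from a given one.
* The function $F(Q)=\mathbf 1\{\alpha\in X'(Q)\}$ is allowed in Lemma 2. Indeed, every seed that enters the definition of splitting, for $\alpha$ or for a pair remote from $\alpha$, is external to the zone of $\alpha$.

Apply Lemma 2 with this $F$ and sum over $\alpha$. Then use Eq. (S5), Lemma 3 and the Cauchy–Schwarz inequality:

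$$
p_0^2\delta^2\xi^2\,\mathbb E\sum_Q|X'(Q)|\le C\,\mathbb E\sum_Q\sqrt{|X'(Q)|\,|B(Q)|}\le C\Bigl(2\beta\;\mathbb E\sum_Q|X'(Q)|\Bigr)^{1/2}.
$$

Consequently

$$
\mathbb E\sum_Q|X'(Q)|\le C\beta. \tag{S7}
$$

We now bound the same quantities from below by cuts. Work on $\mathcal G$, and define the *territory* of $Q$ by

$$
T(Q)=\{i:\ \sigma_a(V\setminus Q)<\xi\ \text{ for every }a\text{ with tail }i\}.
$$

On $\mathcal G$, the inequality $\sigma_a(V\setminus Q)<\xi$ implies $\sigma_a(Q)>\xi$. So territories of different clusters are disjoint. We claim that

$$
|X(Q)|\ge|\partial T(Q)|,\qquad\xi|T(Q)|\le\mu(Q)\le\Delta|T(Q)|+2\xi^{-2}\Phi(Q). \tag{S8}
$$

For the first inequality, take a link $ij$ with $i\in T(Q)$ and $j\notin T(Q)$. If $\sigma_{j\to i}(V\setminus Q)\ge\xi$, the pair $(i\to j,\,j\to i)$ is split. Otherwise another link $b$ with tail $j$ has $\sigma_b(V\setminus Q)\ge\xi$, and $(j\to i,\,b)$ is split. Different links $ij$ give different pairs.

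The lower bound on $\mu(Q)$ is immediate. For the upper bound, each node of $T(Q)$ contributes at most $\Delta$. A node $j\notin T(Q)$ is the tail of some $b$ with $\sigma_b(V\setminus Q)\ge\xi$. Every other $a$ with tail $j$ then has $\sigma_a(Q)\le\phi_{(a,b)}(Q)/\xi$. To bound $\sigma_b(Q)$, pick one such $a$. If $\sigma_a(V\setminus Q)\ge\xi$, then $\sigma_b(Q)\le\phi_{(b,a)}(Q)/\xi$. Otherwise $\sigma_b(Q)\le1\le\phi_{(a,b)}(Q)/\xi^2$. Summing over $j$ proves Eq. (S8).

Set $I(s)=I(k_0)$ for $s<k_0$. The function $I$ is nonincreasing, and $1\le I\le\Delta k_0=o(k/r)$. All seeded clusters but at most one have $|T(Q)|\le n/2$, and for each of them

$$
|X'(Q)|+\Phi(Q)/r\ \ge\ I\bigl(\mu(Q)/\xi\bigr). \tag{S9}
$$

There are three cases.

1. If $|T(Q)|<\mu(Q)/(2\Delta)$, then Eqs. (S2) and (S8) give $\Phi(Q)\ge\xi^2\mu_0/4\ge ck$.
2. If $|X(Q)|>k$, then $\Phi(Q)\ge\xi^2k$.
3. Otherwise $k_0\le|T(Q)|\le\mu(Q)/\xi$, and $|X'(Q)|=|X(Q)|\ge|\partial T(Q)|\ge I(\mu(Q)/\xi)$.

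In the first two cases $\Phi(Q)/r\ge\Delta k_0$, so Eq. (S9) holds in all three.

Suppose $K\ge1$. Among $K$ clusters obeying Eq. (S9), at least half have $\mu(Q)\le2\Delta n/K$, by Eq. (S2). Sum Eq. (S9) over these and take expectations. Eqs. (S6) and (S7) and the bound on $\mathbb P(\mathcal G^c)$ give

$$
C\beta\ \ge\ \mathbb E\Bigl[K\,I\Bigl(\frac{2\Delta n}{\xi K}\Bigr)\Bigr]-N^{-8}\ \ge\ \frac{\overline K}2\,I\Bigl(\frac{4\Delta n}{\xi\overline K}\Bigr)-N^{-8}.
$$

The last step uses $\mathbb E[K\mathbf 1\{K\ge\overline K/2\}]\ge\overline K/2$. Together with Eq. (S3), this proves Eq. (6).

To integrate it, put $s=4\Delta n/(\xi\overline K)$. Then $d\ln s/dp\ge cI(s)$ while $\overline K\ge N^{-3}$. At $p_0$, Eq. (S2) gives $\overline K\le2\Delta n/\mu_0$, so $s\ge k_0$. Hence $\overline K$ falls to 1 after an increase in $p$ of at most

$$
\frac1c\int_{k_0}^{4\Delta n/\xi}\frac{ds}{sI(s)}=\frac1c\Bigl(R+\frac{\ln(4\Delta/\xi)}{I_*}\Bigr)\le C_1R.
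$$

Here we used $R\ge(\ln2)/I_*$, which comes from the range $n/2\le s\le n$. Afterwards $\overline K$ decays exponentially, at rate at least $cI_*$, until it reaches $N^{-3}$. So if $R\le(p-p_0)/(2C_1)$, then

$$
\mathbb P(\text{more than one seeded cluster})\le\overline K\le\max\bigl\{N^{-3},\,e^{-c(p-p_0)I_*}\bigr\}. \tag{S10}
$$

## S.5. Proofs of Results 1 and 2

In an admissible network, let $A^+$ be the set of nodes $i$ whose cluster reaches distance $r$ from $i$. Let $A^-$ be the set of nodes $i$ from which an occupied path of at most $r$ links ends with a seed directed away from $i$. Then:

* $A^-\subset A^+$, and every node of $A^-$ lies in a seeded cluster;
* every cluster with more than $\Delta^r$ nodes is contained in $A^+$;
* membership of $i$ in $A^\pm$ is decided within distance $2r$ of $i$.

We claim that, uniformly in $i$,

$$
\mathbb P(i\in A^\pm)=s_i+o(1), \tag{S11}
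$$

where $s_i$ is evaluated at $p$. These probabilities may be computed on the universal cover, where clearly $s_i\le\mathbb P(i\in A^+)$. Each of the $k$ or more links reached from a seed continues to infinity independently with probability at least $\delta$. A union bound over seeds gives $\mathbb P(i\in A^-)\le s_i+\Delta^{r+1}(1-\delta)^k$.

It remains to compare $A^+$ with $A^-$. Put $t=\lfloor\sqrt r\rfloor$ and reveal the cluster of $i$ level by level. At each of the levels $1,\,1+t,\dots,1+(t-2)t$ at which the cluster has a link, apply Lemma 1 to one such link. With conditional probability at least $\theta$, the cluster has at least $\kappa_t$ links $t$ levels further down. At the first level with that many links, each of them is independently a seed with probability at least $\theta$. Therefore

$$
\mathbb P(i\in A^+\setminus A^-)\le(1-\theta)^{t-1}+(1-\theta)^{\kappa_t}=o(1),
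$$

which proves Eq. (S11).

Nodes at distance greater than $4r$ belong to $A^\pm$ independently. By Eq. (S1), $\operatorname{Var}|A^\pm|\le n\Delta^{4r+1}=o(n^2)$. Hence, uniformly over admissible networks,

$$
\mathbb E\,\Bigl|\,|A^\pm|-\sum_is_i\Bigr|=o(n). \tag{S12}
$$

*Proof of Result 1.* If there is at most one seeded cluster, all of $A^-$ lies in it. By Eq. (S12), with probability $1-o(1)$ both $A^-$ and $A^+$ have $NS_{\rm MP}+o(N)$ nodes. The seeded cluster is then contained in $A^+$ and has this size too. Any other cluster has at most $\Delta^r$ nodes or lies in $A^+\setminus A^-$, so it has $o(N)$ nodes. Eq. (S10) completes the proof. ∎

*Proof of Result 2.* Define seeds and the sets $A^\pm$ inside each module, using only its internal links. Call the clusters formed by internal links *pieces*. If the constant in Eq. (4) is large enough, Eq. (S10) shows that every module has at most one seeded piece, with probability at least $1-N^{-2}$. Summing Eq. (S12) over modules gives, with probability $1-o(1)$,

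$$
\sum_m\bigl|\,|A^\pm\cap m|-NS_m\bigr|=o(N). \tag{S13}
$$

Call an interlink $ij$ *$\pm$-effective* if it is occupied and both $i$ and $j$ lie in $A^\pm$. The balls of radius $2r$ around boundary nodes are disjoint. So, for each sign, these events are independent, and by Eq. (S11) they have probabilities $p(v_iv_j+o(1))$. For a suitable $\varepsilon=o(1)$ we can therefore couple the networks so that:

* every link of the lower meta-network corresponds to a $-$-effective interlink;
* every $+$-effective interlink gives a link of the upper meta-network.

A $-$-effective interlink joins the seeded pieces of its two modules, and these contain all nodes of $A^-$ in those modules. With Eq. (S13), this gives $S\ge S^--o(1)$.

For the upper bound, call a piece large if it has more than $\Delta^r$ nodes. Two large pieces in the same cluster are joined by a chain of distinct pieces and occupied interlinks. The end pieces lie in $A^+$. Each intermediate piece is entered and left at distinct boundary nodes. These are more than $g$ apart, so both lie in $A^+$. Every interlink in the chain is thus $+$-effective. By Eq. (S13), the large pieces of any one cluster contain at most $NS^++o(N)$ nodes.

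In a cluster made of several pieces, each piece contains a boundary node. By Eq. (S1) there are at most $N\Delta^{-10r}$ boundary nodes. Small pieces therefore contribute at most $\max(\Delta^r,N\Delta^{-9r})=o(N)$ nodes to any cluster. This proves Eq. (8).

If the number of interlinks is bounded, both meta-networks can be coupled to agree with the one for $\varepsilon=0$ with probability $1-o(1)$. ∎

## S.6. Sausage-like networks and the proof of Result 3

*A lower bound on the messages.* Suppose the simple non-backtracking random walk gives every path of $t$ steps probability at most $\Gamma\gamma^t$, with $\gamma<p_0$. We use the second moment method on trees [17]. Let $Y$ be the total walk probability of the paths of $u$ steps reached from $a$ in the universal cover, divided by $p_0^u$. Then $\mathbb EY=1$. Summing over the length of the common part of two paths gives $\mathbb EY^2\le\sum_t\Gamma(\gamma/p_0)^t$. Since $\mathbb P(Y>0)\ge1/\mathbb EY^2$ for every $u$,

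$$
x_a\ge(1-\gamma/p_0)/\Gamma. \tag{S14}
$$

For minimum degree $d$ we may take $\Gamma=1$ and $\gamma=1/(d-1)$.

*Construction.* For each $d\ge3$ and large $n$, there is a $d$-regular graph with $\Theta(n)$ nodes, shortest loop of length $\Omega(\ln n)$, and nontrivial eigenvalues at most $2\sqrt{d-1}+0.1$ in modulus [18]. By the spectral gap, $|\partial A|\ge h_0|A|$ for every set $A$ of at most half the nodes, with $h_0>0$ constant.

Arrange such graphs in a chain, and join consecutive ones by the rewiring of Ref. [5]. That is, select $I/2$ links in each, and replace each matched couple $ij$, $i'j'$ by $ij'$, $i'j$. Within each graph, we choose the selected links at mutual distance greater than $g$. A greedy choice allows a fraction $\Delta^{-g-O(1)}=(\ln N)^{-O(1)}$ of the links to be selected.

Degrees are preserved. Boundary nodes are more than $g$ apart inside each module, so the chain has no loop of length $g$ or less. For a module without its interlinks, Eq. (S14) applies with $\Gamma=2$ and $\gamma=2^{1/g}/(d-1)$.

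*Cuts.* Each module still expands, with a constant $h\in(0,1]$. It suffices to check a connected set $A$ of at most half its nodes. If $|A|\le g/2$, then $A$ spans a tree and contains at most one boundary node, so at least $|A|$ links leave it. Otherwise $A$ contains at most $2|A|/g$ boundary nodes, so at least $(h_0-2/g)|A|$ links leave it.

Now take any set $A$ in the chain with $|A|\le N/2$. Let $A^*$ be the union of the modules in which $A$ holds a strict majority, and let $t$ be the size of the symmetric difference of $A$ and $A^*$. At least $ht$ internal links leave $A$. If $A^*$ is empty or is the whole network, then $t\ge|A|$. Otherwise at least $I-t$ interlinks also leave $A$. Hence

$$
|\partial A|\ge h\min(|A|,I),\qquad\text{and }\ |\partial A|\ge h|A|\ \text{ if }A^*=\emptyset. \tag{S15}
$$

*Proof of Eq. (5).* For identical modules of size $N_m$, Eq. (S15) gives $I(s)\ge hk_0$ for $s\le N_m/2$, and $I_*\ge h\min(k_0,I)$. Thus

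$$
R\le\frac{\ln(2M)}{hI}+O\Bigl(\frac1{\ln N}\Bigr),
$$

and Result 1 gives the upper bound.

For the lower bound, note that $S\le S_{\rm MP}+o(1)$ with probability $1-o(1)$, by Eq. (S12). With probability $(1-p)^I$, all interlinks at a middle junction are unoccupied. Each side of that junction has at most $2N/3$ nodes, and $s_i=S_{\rm MP}$ for all $i$. Counting $A^+$ on each side, as in Eq. (S12), then gives $S\le\frac23S_{\rm MP}+o(1)$ outside an event of probability $o(1)$. ∎

*Proof of Result 3(a).* Take $M=N_m$ identical modules and

$$
I=2\Bigl\lfloor\frac{\ln M}{4|\ln(1-p)|}\Bigr\rfloor .
$$

By Eq. (S15), $I_*\ge c\ln N$. Each junction has all its interlinks unoccupied with probability at least $M^{-1/2}$, independently of the others. The probability that some $\lceil M^{3/4}\rceil$ consecutive junctions all escape this is at most $M\exp(-M^{1/4})$. Hence $S\to0$ in probability. The network is $d$-regular, so $S_{\rm MP}$ is a positive constant. ∎

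*Proof of Result 3(b).* Choose $\Delta$ with $\Delta-1>1/p$. Take two $\Delta$-regular end modules of size $\Theta(n)$. Between them put $J=\lceil\ln^2n\rceil$ modules that are $d$-regular, each of size $\Theta(n/J)$. Then $N=\Theta(n)$, and we may take $I\ge N/(\ln N)^C$. Eq. (S15) gives the stated bound on cuts.

Each end module is admissible for any fixed $p_0\in(1/(\Delta-1),p)$, and it has $R=O(1/\ln N)$ and $I_*\to\infty$. By Result 1, each contains a cluster of at least $cN$ nodes with probability $1-o(1)$. An occupied path between the two ends would contain a self-avoiding path of $J-1$ links through nodes of degree $d$. The expected number of such occupied paths is at most $Nd\,[p(d-1)]^{J-1}=o(1)$. The two clusters are therefore distinct with probability $1-o(1)$. ∎
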